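\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of generic regularity]{A short proof of the generic regularity\\ of logarithmic equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo and Figalli used the theory of thin obstacle problems to show that a generic external potential on the real line is off-critical. We give a short proof of their theorem from the quadratic equation for the Cauchy transform. It uses no free boundary theory, works for $C^{1,1}$ potentials, and also covers discrete models.
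\end{abstract}

\maketitle

\section{Introduction}
Let $V:\R\to\R$ be a potential with
\begin{equation}\label{eq:growth}
\lim_{|x|\to\infty}\frac{V(x)}{\log|x|}=+\infty .
\end{equation}
Its equilibrium measure $\mu_V$ is the probability measure that minimizes
\[
\cE_V(\mu):=2\int V\,d\mu-\iint\log|x-y|\,d\mu(x)\,d\mu(y).
\]
For quadratic $V$ this is the semicircle law. We are concerned with how often $\mu_V$ has the same local shape.

\subsection*{\texorpdfstring{$\beta$}{beta}-models}
Universality theorems for $\beta$-models, such as the one in \cite{BFG}, usually require an off-criticality condition:

\smallskip\noindent
{\bf (A)} {\it The support of $\mu_V$ has finitely many components. On each component $[a,b]$, the density of $\mu_V$ is $Q_V(x)\sqrt{(x-a)(b-x)}$, with $Q_V$ bounded between two positive constants.}

\smallskip
A potential is called regular if {\bf (A)} holds and the Euler--Lagrange inequality is strict off the support (Definition~\ref{def:regular}). Kuijlaars and McLaughlin \cite{KM} proved that regularity is generic among analytic potentials. Colombo and Figalli \cite{CF} proved it among $C^{2,\alpha}$ potentials, and theirs is the only earlier proof we know that does not need analyticity. Our purpose is to give a simpler one. It yields the following statement, whose first assertion is proved in \cite{CF} for $V\in C^{2,\alpha}_\loc$. The topology is that of \cite{CF}, and is recalled in Section~\ref{sec:min}.

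\begin{teo}\label{teo:main}
Let $V\in C^{1,1}_\loc(\R)$ satisfy \eqref{eq:growth}, and let $\gamma\in\R$. Then $V_{s,\gamma}(x):=V(s^\gamma x)/s$ is regular for a.e.\ $s>0$.

For every $\alpha\in(0,1)$, regular potentials form an open and dense subset of the space $X$ of $C^{2,\alpha}_\loc$ potentials satisfying \eqref{eq:growth}.

Finally, if {\bf (A)} holds and $V\in C^{k+1/2+\beta}_\loc(\R)$ with $k\ge2$ an integer and $\beta\in(0,1)$,\footnote{The class $C^{k+1/2+\beta}$ is $C^{k,\beta+1/2}$ if $\beta\le1/2$, and $C^{k+1,\beta-1/2}$ otherwise.} then $Q_V$ can be taken in $C^{k-1,\beta}_\loc(\R)$.
\end{teo}

\subsection*{Discrete \texorpdfstring{$\beta$}{beta}-models}
Fix $\theta>0$ and a union $K$ of $N$ disjoint nondegenerate compact intervals $K_1,\dots,K_N$, with $\theta|K|>1$. In discrete models \cite{BGG,DrS} one minimizes $\cE_V$ among probability densities with $0\le\psi\le\theta\one_K$, possibly prescribing the mass of each $K_h$. Off-criticality now reads:

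\smallskip\noindent
{\bf (B)} {\it The set $\{0<\psi<\theta\}$ consists of finitely many intervals, which stay away from $\partial K$. In each of them, near each endpoint $p$, one of $\psi$ and $\theta-\psi$ equals $Q_p(x)\sqrt{|x-p|}$, with $Q_p$ bounded between two positive constants.}

\smallskip
The same method gives the second main result of \cite{CF}. Regularity and the space $\widetilde X$ are defined in Section~\ref{sec:discrete}.

\begin{teo}\label{teo:discrete}
Let $V\in C(K)\cap C^{1,1}_\loc(\mathring K)$, and define $V_s(x):=V(sx)/s$ on $K/s$. For a.e.\ $s\in(0,\theta|K|)$, the minimizer of $\cE_{V_s}$ is regular, and so is the minimizer with prescribed masses $\mathbf n$, for $\mathcal H^{N-1}$-a.e.\ $\mathbf n$ in
\[
\mathcal N_s:=\Big\{\mathbf n\in\R^N:\ \sum_h n_h=1,\quad 0<n_h<\theta|K_h|/s\Big\}.
\]
Regular potentials form an open and dense subset of $\widetilde X$. If $V$ is regular and of class $C^{k+1/2+\beta}_\loc(\mathring K)$, with $k\ge2$ and $\beta\in(0,1)$, then the functions $Q_p$ are of class $C^{k-1,\beta}$.
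\end{teo}

\subsection{Comments on the proofs and structure of the paper}
The proof of Theorem~\ref{teo:main} in \cite{CF} is a reduction to the thin obstacle problem. It invokes optimal regularity \cite{AC}, the structure of regular free boundary points, the generic regularity theorem of \cite{FR,FT}, and a higher order boundary Harnack inequality \cite{DS}. We use none of these.

As in \cite{KM,CF}, we fix $V$ and vary the total mass $s$. Write $\psi_s$ for the minimizing density. If regularity fails at mass $t$, it fails at some singular point $x_t$. We show that, for two such masses $s<t$,
\begin{equation}\label{eq:idea}
\psi_t(x_s)\ge c\,(t-s),\qquad\text{whereas}\qquad \psi_t(x)=o(|x-x_t|)\quad\text{as }x\to x_t .
\end{equation}
The exceptional masses thus behave like the critical values of a function of one variable, and they form a null set as in Sard's lemma. Playing monotonicity against flatness in this way is familiar from obstacle problems \cite{Mo,FRS,FR}.

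The lower bound in \eqref{eq:idea} is a form of the monotonicity of Buyarov and Rakhmanov \cite{BR}, and we obtain it by the comparison argument of \cite{CF}. Our contribution is a direct proof of the upper bound (Proposition~\ref{prop:dichotomy}). It starts from the classical quadratic equation for the Cauchy transform \cite{BPS,DKM}. At a singular point, this equation gives a differential inequality that bounds $\int\psi_t(y)(y-x_t)^{-2}dy$. Flatness then follows by dominated convergence, and openness follows because the bound passes to weak limits. For analytic potentials, inverse moments at singular points also appear in \cite{CKLW}. The smoothness of $Q_V$ comes from the classical inversion formula for the Hilbert transform on intervals \cite{Mu}.

In the discrete case one must first show that $\{\psi=0\}$ and $\{\psi=\theta\}$ do not touch. In \cite{CF} this is done by blow-ups, the Alt--Caffarelli--Friedman formula, and a barrier. We instead reflect one function across the real axis. For analytic data, this is essentially the function in the limiting Nekrasov equation \cite{BGG,BoGG}. The treatment of $\partial K$ and of prescribed masses follows ideas of \cite{CF}. Our method is specific to the logarithmic kernel on the line, and does not give the results of \cite{CF} on Riesz kernels or on phase separation in higher dimensions.

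Section~\ref{sec:quadratic} studies the quadratic equation, and Section~\ref{sec:main} proves Theorem~\ref{teo:main}, using a H\"older estimate from Appendix~\ref{app}. Section~\ref{sec:discrete} is needed only for Theorem~\ref{teo:discrete}.

\section{From minimizing measures to a quadratic equation}\label{sec:quadratic}
For a finite measure $\mu$ with compact support in $\R$, set
\[
U^\mu(z):=-\int\log|z-y|\,d\mu(y),\qquad F(z):=\int\frac{d\mu(y)}{z-y}.
\]
In the upper half-plane, $-F=\partial_1U^\mu-i\partial_2U^\mu$, and $-\frac1\pi\im F$ is the Poisson integral of $\mu$. We use the Plemelj--Privalov theorem \cite[Chapter 2]{Mu}: $F$ extends continuously from above to any open interval where $\mu$ has a H\"older continuous density $\psi$. On such an interval,
\begin{equation}\label{eq:plemelj}
-F=\partial_1U^\mu+i\pi\psi,\qquad \partial_2U^\mu=-\pi\psi .
\end{equation}
Boundary values are always taken from above. We write $f[x,y]:=\frac{f(x)-f(y)}{x-y}$, and note the identity
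\begin{equation}\label{eq:divided}
\frac{f[x,y]-f[x_0,y]}{x-x_0}=\frac{f[x,y]-f[x,x_0]}{y-x_0}.
\end{equation}

\subsection{Minimizing measures and regular potentials}\label{sec:min}
The following facts are standard.

\begin{teo}[{\cite[Chapter I]{ST}}]\label{teo:EL}
Let $V$ be continuous and satisfy \eqref{eq:growth}, and let $s>0$. Then $\cE_V$ has a unique minimizer $\mu_s$ among nonnegative measures of mass $s$. It is the only such measure that has compact support and a continuous potential, and for which there is a constant $C_s$ such that $u_s:=U^{\mu_s}-C_s$ satisfies
\begin{equation}\label{eq:EL}
u_s+V\ge0\quad\text{on }\R,\qquad u_s+V=0\quad\text{on }\supp\mu_s .
\end{equation}
\end{teo}

Let $\Lambda_s:=\{x\in\R:u_s(x)+V(x)=0\}$ be the contact set. For $x\in\Lambda_s$ we have $(u_s+V)(x)\le\int_0^1(u_s+V)$. Moreover $\log|x-y|-\int_0^1\log|\xi-y|\,d\xi\le\log(1+|x|)+C_0$ for all $x,y$, with $C_0$ an absolute constant. Hence
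\begin{equation}\label{eq:bounded}
V(x)\le\int_0^1V+s\log(1+|x|)+C_0s\qquad\text{for }x\in\Lambda_s .
\end{equation}
So the sets $\Lambda_s$ are compact, and uniformly bounded for bounded $s$.

\begin{defn}\label{def:regular}
The minimizer $\mu_s$ is \emph{regular} if it has the form described in {\bf (A)} and $\Lambda_s=\supp\mu_s$. The potential $V$ is \emph{regular} if $\mu_1=\mu_V$ is. A point $x_0\in\Lambda_s$ is \emph{singular} if $\int(y-x_0)^{-2}d\mu_s(y)<\infty$.
\end{defn}

This is the notion of regular potential in \cite[Section 2]{CF}. In the metric on $X$ used there, $V_n\to V$ means that $V_n\to V$ in $C^{2,\alpha}_\loc(\R)$ and $G_j(V_n)\to G_j(V)$ for each integer $j\ge2$, where $G_j(V):=\inf_{|x|\ge j}V(x)/\log|x|$.

\subsection{The quadratic equation}
Let $V\in C^{1,1}_\loc(\R)$ and $\mu=\mu_s$. Choose an $L$-Lipschitz function $f:\R\to\R$ that equals $V'$ near $\Lambda_s$. If $g$ is smooth and Lipschitz, the energy of the image of $\mu$ under $y\mapsto y+\varepsilon g(y)$ is minimal at $\varepsilon=0$. Differentiating gives $\iint g[x,y]\,d\mu(x)\,d\mu(y)=2\int fg\,d\mu$. By linearity we may take $g(y)=1/(z-y)$, and we obtain
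\begin{equation}\label{eq:quadratic}
F(z)^2=2\int\frac{f(y)}{z-y}\,d\mu(y),\qquad \im z>0 .
\end{equation}
In the next two statements, $\mu$ is any nonnegative finite measure with compact support that satisfies \eqref{eq:quadratic} for some $L$-Lipschitz $f$. The first is classical, see \cite{BPS,DKM}.

\begin{lem}\label{lem:density}
The measure $\mu$ has a density $\psi$, the function
\[
q(x):=f(x)^2-2\int f[x,y]\,d\mu(y)
\]
is locally $\frac12$-H\"older, and on $\R$ we have $\pi\psi=\sqrt{\max(-q,0)}$ and $q=(f-F)^2$.
\end{lem}

\begin{proof}
Completing the square in \eqref{eq:quadratic} gives, for $x\in\R$,
\begin{equation}\label{eq:square}
\big(f(x)-F(z)\big)^2=f(x)^2-2\int\frac{f(x)-f(y)}{z-y}\,d\mu(y).
\end{equation}
For $z=x+ir$ the integrand is at most $L$ in modulus. So the Poisson integral of $\mu$ is bounded for bounded $x$, uniformly in $r$, and $\mu$ has a bounded density. By dominated convergence, $(f(x)-F(x+ir))^2\to q(x)$ as $r\downarrow0$. Since $2(\im\zeta)^2=|\zeta^2|-\re(\zeta^2)$, the Poisson integral tends to $\frac1\pi\sqrt{\max(-q,0)}$, which is therefore the density. By \eqref{eq:divided},
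\[
|f[x,y]-f[x_0,y]|\le2L\min\Big(1,\frac{|x-x_0|}{|y-x_0|}\Big)\le2L\,\frac{|x-x_0|^{1/2}}{|y-x_0|^{1/2}},
\]
so $q$ is locally $\frac12$-H\"older. Thus $\psi$ is $\frac14$-H\"older, $F$ is continuous up to $\R$, and $q=(f-F)^2$.
\end{proof}

We come to the main point of the paper.

\begin{prop}\label{prop:dichotomy}
If $q(x_0)=0$, then either $q'(x_0)$ exists and is nonzero, or
\begin{equation}\label{eq:flat}
\int\frac{d\mu(y)}{(y-x_0)^2}\le2L\qquad\text{and}\qquad\psi(x)=o(|x-x_0|)\quad\text{as }x\to x_0 .
\end{equation}
\end{prop}

\begin{proof}
We may assume $x_0=0$ and $\mu\ne0$. By Lemma~\ref{lem:density}, $\psi(y)\le C|y|^{1/4}$. Hence $\int|y|^{-1}d\mu<\infty$ and $f(0)=F(0)=-\int y^{-1}d\mu$. Using this and \eqref{eq:divided} to compute $q(x)=q(x)-q(0)$, we find
\begin{equation}\label{eq:first}
\frac{q(x)}x=x\,f[x,0]^2-2\int\frac{f[x,y]}{y}\,d\mu(y).
\end{equation}
By dominated convergence, $q'(0)$ exists and equals $-2\int f[0,y]\,y^{-1}d\mu(y)$. Suppose from now on that $q'(0)=0$.

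\smallskip\noindent$\bullet$ \emph{The integral bound.}
We have $f(0)-F(z)=zH(z)$, where $H(z):=\int\frac{d\mu(y)}{y(y-z)}$. Put $x=0$ in \eqref{eq:square} and expand $\frac y{y-z}=1+\frac zy+\frac{z^2}{y(y-z)}$. The terms of order zero and one add up to $q(0)+q'(0)z=0$, and we are left with
\begin{equation}\label{eq:H}
H(z)^2=-2\int\frac{f[0,y]}{y(y-z)}\,d\mu(y).
\end{equation}
For $r>0$ define
\[
I(r):=\re H(ir)=\int\frac{d\mu(y)}{y^2+r^2},\qquad
A(r):=\int_0^rI=\int\frac{\arctan(r/|y|)}{|y|}\,d\mu(y)<\infty .
\]
Since $r/\sqrt{y^2+r^2}\le\arctan(r/|y|)$, equation \eqref{eq:H} gives
\[
A'(r)^2\le|H(ir)|^2\le2L\int\frac{d\mu(y)}{|y|\sqrt{y^2+r^2}}\le\frac{2L\,A(r)}r .
\]
Thus $(\sqrt A)'\le\sqrt{L/(2r)}$, and $A(0^+)=0$ yields $A(r)\le2Lr$. As $I$ is decreasing, $I(r)\le A(r)/r\le2L$. Letting $r\downarrow0$, we get $m:=\int y^{-2}d\mu\le2L$.

\smallskip\noindent$\bullet$ \emph{Flatness.}
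We can now let $z=ir\to0$ in \eqref{eq:H}, which gives $m^2=-2\int f[0,y]\,y^{-2}d\mu(y)$. Subtract $q'(0)=0$ from \eqref{eq:first}, divide by $x$, and use \eqref{eq:divided} again. By dominated convergence,
\[
\frac{q(x)}{x^2}=f[x,0]^2+2m\,f[x,0]-2\int\frac{f[x,y]}{y^2}\,d\mu(y)=\big(f[x,0]+m\big)^2+o(1).
\]
Hence $\pi^2\psi(x)^2=\max(-q(x),0)=o(x^2)$.
\end{proof}

\begin{cor}\label{cor:singular}
Every singular point of $\mu_s$ satisfies \eqref{eq:flat}, and $\mu_s$ is regular if and only if it has no singular points.
\end{cor}

\begin{proof}
The nonnegative $C^1$ function $u_s+V$ has zero derivative on $\Lambda_s$. By \eqref{eq:plemelj} and Lemma~\ref{lem:density},
\begin{equation}\label{eq:contact}
\re F=f\quad\text{and}\quad q=-\pi^2\psi^2\le0\qquad\text{on }\Lambda_s .
\end{equation}
So, by Proposition~\ref{prop:dichotomy}, there are three possibilities for $x_0\in\Lambda_s$.
\begin{itemize}
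\item[(a)] $q(x_0)<0$. Then $\psi>0$ near $x_0$.
\item[(b)] $q(x_0)=0\ne q'(x_0)$. On one side of $x_0$ we have $\pi\psi(x)\sim|q'(x_0)(x-x_0)|^{1/2}$. On the other side $q>0$ near $x_0$, so there are no nearby points of $\Lambda_s$.
\item[(c)] \eqref{eq:flat} holds.
\end{itemize}
The point is singular exactly in case (c). If (c) never occurs, then $\Lambda_s=\supp\mu_s$, the interior points of $\Lambda_s$ are of type (a), and its boundary points are of type (b). The latter are isolated in the compact set $\partial\Lambda_s$, hence finite in number. On each component $[a,b]$, the function $\psi(x)/\sqrt{(x-a)(b-x)}$ is continuous and positive up to the endpoints. So $\mu_s$ is regular. The converse is immediate from Definition~\ref{def:regular}.
\end{proof}

\section{Proof of Theorem~\ref{teo:main}}\label{sec:main}

\begin{oss}\label{rmk:scaling}
Let $\nu$ be the image of $\mu_s/s$ under $x\mapsto s^{-\gamma}x$. Then $(U^\nu+V_{s,\gamma})(x)$ and $\frac1s(u_s+V)(s^\gamma x)$ differ by a constant. By Theorem~\ref{teo:EL}, $\nu$ is the equilibrium measure of $V_{s,\gamma}$. So $V_{s,\gamma}$ is regular if and only if $\mu_s$ is.
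\end{oss}

Fix $M>0$. By \eqref{eq:bounded} there is $R$ such that $\Lambda_s\subset(-R,R)$ for all $s\le M$.

\begin{prop}\label{prop:monotone}
If $0<s<t\le M$, then $\psi_t\ge\frac{t-s}{\pi R}$ on $\Lambda_s$.
\end{prop}

\begin{proof}
The function $w:=u_s-u_t$ is continuous on $\CC$ and equals $(t-s)\log|z|+O(1)$ at infinity. It is superharmonic off $\supp\mu_t$, and nonnegative on $\supp\mu_t$ by \eqref{eq:EL}. By the minimum principle, $w\ge0$ everywhere. Comparing $w$ with the Green function of $\CC\setminus[-R,R]$, we get
\begin{equation}\label{eq:green}
w(z)\ge(t-s)\log\bigg|\frac{z+\sqrt{z^2-R^2}}R\bigg| .
\end{equation}
If $x\in\Lambda_s$, then $w(x)=-(u_t+V)(x)\le0$, so both sides vanish at $x$. Their normal derivatives there satisfy $\pi(\psi_t(x)-\psi_s(x))\ge(t-s)/\sqrt{R^2-x^2}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
We prove the three assertions in order.

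\smallskip\noindent\textbf{Step 1: Almost every mass is regular.}
Let $E$ be the set of $t\in(0,M]$ for which $\mu_t$ is not regular. For each $t\in E$ choose a singular point $x_t$. Fix $\varepsilon>0$ and set
\[
E_n:=\big\{t\in E:\ \psi_t(x)\le\varepsilon|x-x_t|\ \text{ whenever }|x-x_t|\le2R/n\big\}.
\]
By Corollary~\ref{cor:singular}, the sets $E_n$ increase to $E$. Cut $[-R,R]$ into $n$ equal intervals. If $s<t$ belong to $E_n$ and $x_s,x_t$ lie in the same interval, Proposition~\ref{prop:monotone} gives
\[
t-s\le\pi R\,\psi_t(x_s)\le2\pi R^2\varepsilon/n .
\]
So $E_n$ is a union of $n$ sets of diameter at most $2\pi R^2\varepsilon/n$. Lebesgue outer measure is continuous along increasing unions, hence $E$ has outer measure at most $2\pi R^2\varepsilon$. Since $\varepsilon$ and $M$ are arbitrary, Remark~\ref{rmk:scaling} gives the first assertion. Taking $\gamma=0$ gives density, because $V/s\to V$ in $X$ as $s\to1$.

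\smallskip\noindent\textbf{Step 2: Openness.}
Let $V_n\to V$ in $X$, with no $V_n$ regular. Let $\nu_n$ be the equilibrium measure of $V_n$, and $x_n$ one of its singular points. For large $n$ we have $V_n(x)\ge2\log|x|$ outside a fixed interval. By \eqref{eq:bounded} the contact sets are uniformly bounded, so one constant $L$ serves for all $n$. By Lemma~\ref{lem:density} the densities are at most $\sqrt{2L}/\pi$.

Along a subsequence, $x_n\to x_0$ and $\nu_n\rightharpoonup\nu$. The uniform bounds on densities and supports imply that $U^{\nu_n}\to U^\nu$ locally uniformly. In particular the constants $(U^{\nu_n}+V_n)(x_n)$ converge, and \eqref{eq:EL} passes to the limit. Thus $\nu=\mu_V$, and $x_0$ lies in its contact set. By \eqref{eq:flat}, for every $r>0$,
\begin{equation}\label{eq:limit}
\int\frac{d\nu(y)}{(y-x_0)^2+r^2}=\lim_{n\to\infty}\int\frac{d\nu_n(y)}{(y-x_n)^2+r^2}\le2L .
\end{equation}
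So $x_0$ is singular, and $V$ is not regular.

\smallskip\noindent\textbf{Step 3: Smoothness of $Q_V$.}
Write $S:=\supp\mu_V=\bigcup_{j=1}^d[a_j,b_j]$. By \eqref{eq:contact} we have $\re F=f$ on $S$, and we may take $f\in C^{k-1/2+\beta}(\R)$ with compact support. Let $\sigma$ be a holomorphic square root of $\prod_j(z-a_j)(z-b_j)$ on $\CC\setminus S$. Its boundary values on the two sides of $S$ are opposite, while those of $F$ are conjugate.

Fix $x$ in the interior of $S$. The function $(F(z)-f(x))/\sigma(z)$ is holomorphic off $S$, vanishes at infinity, and has at most inverse square root singularities at the endpoints. Its jump at $y\in S$ is $2(f(y)-f(x))/\sigma(y)$. By Cauchy's formula,
\[
\frac{F(z)-f(x)}{\sigma(z)}=\frac1{\pi i}\int_S\frac{f(y)-f(x)}{y-z}\,\frac{dy}{\sigma(y)} .
\]
Letting $z=x+ir\to x$, we obtain
\[
\psi(x)=\frac{\sigma(x)}{\pi^2}\int_Sf[x,y]\,\frac{dy}{\sigma(y)} .
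\]
By Lemma~\ref{lem:holder}, the integral is a $C^{k-1,\beta}$ function of $x$. Since $\sigma(x)/\sqrt{(x-a_j)(b_j-x)}$ is smooth on $[a_j,b_j]$, we get $Q_V\in C^{k-1,\beta}([a_j,b_j])$ for each $j$. It can then be extended to $\R$ in the same class, between two positive constants.
\end{proof}

\section{Proof of Theorem~\ref{teo:discrete}}\label{sec:discrete}
Let $V\in C(K)\cap C^{1,1}_\loc(\mathring K)$ and $0<s<\theta|K|$. We recall the constrained analogue of Theorem~\ref{teo:EL}, see \cite{DrS} and \cite[Section 5]{BGG}. Among measures $\mu=\psi\,dx$ of mass $s$ with $0\le\psi\le\theta\one_K$, the energy has a unique minimizer $\mu_s=\psi_s\,dx$. It is characterized by the existence of a constant $C$ such that, with $u:=U^\mu-C$ and with $\phi:=u+V$ on $K$,
\begin{equation}\label{eq:ELd}
\psi=0\quad\text{a.e.\ on }\{\phi>0\},\qquad\psi=\theta\quad\text{a.e.\ on }\{\phi<0\}.
\end{equation}
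When the masses $\mu(K_h)$ are prescribed, the same holds with one constant for each $K_h$.

\begin{defn}
A minimizer is \emph{regular} if it satisfies {\bf (B)} and the contact set $\Lambda:=\{\phi=0\}$ is the closure of $\{0<\psi<\theta\}$.\footnote{The constant $C$ is unique unless $\psi\in\{0,\theta\}$ a.e. In that case we require the condition for every admissible $C$. Below, a non-regular minimizer is always taken with a constant for which the condition fails.} The potential is \emph{regular} if $\mu_1$ is.
\end{defn}

For fixed $N$, $\theta$ and $\alpha\in(0,1)$, the space $\widetilde X$ of \cite{CF} consists of the pairs $(V,K)$ with $V\in C^{2,\alpha}_\loc(\mathring K)$ and $|V'(x)|\le C(1+|\log\operatorname{dist}(x,\partial K)|)$ for some $C$. Such a $V$ is continuous on $K$. Convergence means Hausdorff convergence of the graphs, together with $C^{2,\alpha}$ convergence on compact subsets of $\mathring K$.

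\begin{oss}\label{rmk:symmetry}
As in Remark~\ref{rmk:scaling}, $\psi_s(s\,\cdot)$ is the minimizing probability density for $V_s$ on $K/s$, so we may again vary the mass. Also, \eqref{eq:ELd} is invariant under
\[
(\psi,V,\phi,s)\mapsto(\theta\one_K-\psi,\ -V-U^{\theta\one_K},\ -\phi,\ \theta|K|-s),
\]
which exchanges the two constraints.
\end{oss}

\begin{lem}\label{lem:continuity}
The minimizing density is locally $\frac14$-H\"older in $\mathring K$. On $J\Subset J'\Subset\mathring K$, the bound depends only on the open intervals $J,J'$, on $\theta$, on $\|V'\|_{C^{0,1}(J')}$, and on an upper bound for $\operatorname{diam}K$.
\end{lem}

\begin{proof}
We work in a slightly larger interval than $J$. On $\{\phi>0\}$ we have $u''(x)=\int(x-y)^{-2}d\mu(y)\ge0$, so $\phi''\ge-B$ for a constant $B$. By symmetry, we may assume also that $-\phi''\ge-B$ on $\{\phi<0\}$. The continuous function $|\phi|+Bx^2/2$ then has a local supporting line at every point: at a zero of $\phi$, take the tangent to $Bx^2/2$. It is therefore convex. Hence $\phi$ and $u|_\R$ are Lipschitz near $\bar J$. Since $\psi\in L^2$, the function $F$ is the Poisson integral of its boundary values $-u'-i\pi\psi\in L^2(\R)$. So $F$ is bounded in a complex neighborhood of $\bar J$.

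In this neighborhood define, for $r\ne0$,
\[
\Phi(x+ir):=\cosh\frac{V'(x)-F(x+ir)}\theta .
\]
Both $\Phi$ and $\bar\partial\Phi$ are bounded off the real axis, and $\Phi(\bar z)=\overline{\Phi(z)}$. For a.e.\ $x$, either $\phi'(x)=0$ or $\psi(x)\in\{0,\theta\}$, by \eqref{eq:ELd}. So the boundary value
\[
\Phi(x)=\cosh\frac{\phi'(x)+i\pi\psi(x)}\theta=\cosh\frac{\phi'(x)}\theta\,\cos\frac{\pi\psi(x)}\theta
\]
is real a.e., and $\Phi$ has no jump across the axis. Thus the distribution $\bar\partial\Phi$ is a bounded function, and $\Phi$ is locally $\frac12$-H\"older by the Cauchy--Pompeiu formula. The same alternative shows that $\cos(\pi\psi/\theta)=\max(-1,\min(1,\Phi))$ a.e. Since $\arccos$ is $\frac12$-H\"older, the lemma follows.
\end{proof}

We now call $x_0\in\Lambda$ \emph{singular} if $x_0\in\partial K$, or if $x_0\in\mathring K$ and one of the integrals
\[
\int_K\frac{\psi(y)}{(y-x_0)^2}\,dy,\qquad\int_K\frac{\theta-\psi(y)}{(y-x_0)^2}\,dy
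\]
is finite. In the last two cases we say that $x_0$ is of type $0$ or of type $\theta$, respectively.

\begin{lem}\label{lem:local}
A minimizer is regular if and only if it has no singular points. At a singular point of type $0$ we have $\psi(x)=o(|x-x_0|)$.
\end{lem}

\begin{proof}
Let $x_0\in\Lambda\cap\mathring K$ with $\psi(x_0)=0$. By Lemma~\ref{lem:continuity}, $\psi<\theta$ on an open interval $J\subset\mathring K$ around $x_0$. On $J$ the function $\phi$ is $C^1$ and nonnegative, so $\phi'=0$ on $\Lambda\cap J\supset\supp\mu\cap J$. Take $0\le\chi\in C_c^\infty(J)$ equal to $1$ near $x_0$. Let $\widetilde F$ be the Cauchy transform of $\chi\mu$, and define the Lipschitz function
\[
\tilde f(x):=\chi(x)V'(x)-\int\chi[x,y]\,d\mu(y),
\]
whose last term is smooth. On $\R$ we have $\tilde f-\widetilde F=\chi(V'-F)=\chi(\phi'+i\pi\psi)$. Hence $\re\widetilde F=\tilde f$ on $\Lambda\cap J$, and in particular on $\supp(\chi\mu)$. It follows that the two sides of \eqref{eq:quadratic}, written for $\chi\mu$ and $\tilde f$, have the same imaginary part $-2\pi\tilde f\chi\psi$ on $\R$. They are holomorphic, continuous up to $\R$, and vanish at infinity, so they coincide.

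Thus Proposition~\ref{prop:dichotomy} applies to $\chi\mu$, and \eqref{eq:contact} holds near $x_0$. As in the proof of Corollary~\ref{cor:singular}, either $x_0$ is a square root edge of $\Lambda$, or $\chi\mu$ satisfies \eqref{eq:flat}. Contact points with $\psi(x_0)=\theta$ are handled by symmetry, and points with $0<\psi(x_0)<\theta$ are interior to $\Lambda$. We conclude by compactness, as in that corollary.
\end{proof}

\begin{prop}\label{prop:monotoned}
Let $K\subset(-R,R)$ and $0<s<t<\theta|K|$. Then $\psi_s\le\psi_t$, we have $\psi_t\ge\frac{t-s}{\pi R}$ on $\Lambda_s\cap\mathring K$, and $\Lambda_s\cap\Lambda_t\cap\partial K=\emptyset$.
\end{prop}

\begin{proof}
Let $w:=u_s-u_t$. On $K\cap\{w<0\}$ we have $\phi_s<0$ or $\phi_t>0$, so $\psi_s\ge\psi_t$. Thus $w$ is superharmonic in the bounded open set $\{w<0\}$, which must be empty. As before, \eqref{eq:green} follows.

Let $x\in\mathring K$. If $w(x)=0$, then \eqref{eq:green} gives $\psi_t(x)-\psi_s(x)\ge\frac{t-s}{\pi R}$. If $w(x)>0$, then either $\phi_t(x)<0$, so that $\psi_t(x)=\theta\ge\frac{t-s}{\pi R}$, or $\phi_s(x)>0$, so that $\psi_s(x)=0$ and $x\notin\Lambda_s$. This proves the first two claims.

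Let $a\in\partial K$. The function $w$ is positive and harmonic in $\CC\setminus K$. Opening the slit at $a$ with a square root and applying Hopf's lemma, we get $w(a+ir)\ge c\sqrt r$ for small $r>0$. Since $|\partial_2w|\le\pi\theta$, this forces $w(a)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:discrete}]
We follow Section~\ref{sec:main}.

\smallskip\noindent\textbf{Step 1: Almost every mass is regular.}
By Lemma~\ref{lem:local} and Proposition~\ref{prop:monotoned}, the covering argument of Section~\ref{sec:main} applies without change to the masses that have a singular point of type $0$. These masses form a null set. By symmetry the same holds for type $\theta$. At most $2N$ masses have a contact point in $\partial K$.

\smallskip\noindent\textbf{Step 2: Openness.}
Take non-regular minimizers $\nu_n$ for data $(V_n,K^n,s_n)$, with singular points $x_n$. Suppose that $s_n\to s\in(0,\theta|K|)$, that the graphs of $V_n$ converge to the graph of $V$, and that $(V_n)$ is bounded in $C^{1,1}_\loc(\mathring K)$. Along a subsequence, $x_n\to x_0$, $\nu_n\rightharpoonup\nu$, and $U^{\nu_n}\to U^\nu$ locally uniformly. The constants $(U^{\nu_n}+V_n)(x_n)$ converge and \eqref{eq:ELd} passes to the limit. So $\nu=\mu_s$ and $x_0$ is a contact point.

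If $x_0\in\partial K$, it is singular. Otherwise we may assume by symmetry that every $x_n$ is of type $0$. By the uniform bound in Lemma~\ref{lem:continuity}, one cutoff $\chi$ serves for all large $n$ in the proof of Lemma~\ref{lem:local}, and the functions $\tilde f_n$ are uniformly Lipschitz. Then \eqref{eq:limit}, applied to $\chi\nu_n$, shows that $x_0$ is singular. In both cases $\mu_s$ is not regular.

\smallskip\noindent\textbf{Step 3: Density.}
Dilations do not act continuously on $C^{2,\alpha}$, so we correct the mass in another way. After shortening the $K_h$ slightly, we may assume that no subfamily of them has total length $1/\theta$. By Lemma~\ref{lem:continuity}, there is then a compact interval $J\subset\mathring K$ on which $0<\psi_1<\theta$. As $s\to1$, we have $\psi_s\to\psi_1$ in $L^1$ by monotonicity, hence uniformly on $J$ by Lemma~\ref{lem:continuity}. Fix $\eta\in C_c^\infty(\mathring J)$ with $\int\eta=1$, and let $s$ be a regular mass close to $1$. The probability density $\psi_s+(1-s)\eta$ lies strictly between $0$ and $\theta$ on $J$. It satisfies \eqref{eq:ELd} for the potential $V-(1-s)U^\eta$, with the same $\phi$ as $\psi_s$. This potential is therefore regular, and it tends to $V$ as $s\to1$ because $U^\eta$ is smooth on $\R$.

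\smallskip\noindent\textbf{Step 4: Prescribed masses.}
For $c\in\R^{N-1}\times\{0\}$, let $\mu_{c,s}$ be the minimizer of mass $s$ for $V+\sum_hc_h\one_{K_h}$, and set $\mathbf m(c,s):=(\mu_{c,s}(K_h))_{h\le N}$. The set $Z$ of pairs $(c,s)$ for which $\mu_{c,s}$ is not regular is relatively closed by Step 2. By Step 1 and Fubini's theorem, its $N$-dimensional measure is zero.

We claim that $\mathbf m$ is Lipschitz. In the variable $s$, this follows from $\psi_s\le\psi_t$. For the variable $c$, let $\nu:=\mu_{c,s}-\mu_{\bar c,s}$, and let $\phi,\bar\phi$ be the corresponding functions. By \eqref{eq:ELd}, $\int\phi\,d\nu\le0\le\int\bar\phi\,d\nu$. Since $\nu(\R)=0$, this gives
\[
\frac1{2\pi}\|\nabla U^\nu\|_{L^2(\CC)}^2=\int U^\nu d\nu\le\sum_h(\bar c_h-c_h)\,\nu(K_h).
\]
Testing $-\Delta U^\nu=2\pi\nu$ against a cutoff around $K_h$ gives $|\nu(K_h)|\le C\|\nabla U^\nu\|_{L^2(\CC)}$. Hence $|\nu(K_h)|\le C|c-\bar c|$, as claimed.

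So $\mathbf m(Z)$ is null in $\R^N$. For a.e.\ $s$ and $\mathcal H^{N-1}$-a.e.\ $\mathbf n\in\mathcal N_s$, we thus have $s\mathbf n\notin\mathbf m(Z)$. By \eqref{eq:ELd}, the minimizer of $\cE_V$ with masses $s\mathbf n$ equals $\mu_{c,s}$ for some $c$, with the same $\phi$. It is therefore regular, and we conclude by rescaling.

\smallskip\noindent\textbf{Step 5: Smoothness of $Q_p$.}
By symmetry assume $\psi(p)=0$. In the proof of Lemma~\ref{lem:local}, take $x_0=p$ and choose $\chi$ so that $\supp(\chi\mu)$ is one interval. On it $\re\widetilde F=\tilde f$, and $\tilde f\in C^{k-1/2+\beta}_\loc(\R)$. Step 3 of Section~\ref{sec:main}, applied to $\chi\mu$, gives $Q_p\in C^{k-1,\beta}$.
\end{proof}

\appendix
\section{A H\"older estimate}\label{app}

\begin{lem}\label{lem:holder}
Let $n\ge1$ be an integer, let $\beta\in(0,1)$, and let $f\in C^{n+1/2+\beta}(\R)$ have compact support. Let $\omega\in L^1(\R;\CC)$ satisfy $\int_{x-r}^{x+r}|\omega|\le C\sqrt r$ for all $x\in\R$ and $r>0$. Then $P(x):=\int f[x,y]\,\omega(y)\,dy$ belongs to $C^{n,\beta}(\R)$.
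\end{lem}

\begin{proof}
Put $p:=n+\frac12+\beta$. The dyadic decomposition of a H\"older function \cite[Chapter VI, \S5]{St} gives $f=\sum_{j\ge0}f_j$, with $f_j$ smooth and $\|f_j^{(\ell)}\|_\infty\le C_\ell2^{j(\ell-p)}$ for all $\ell\ge0$. We have
\[
|\partial_x^\ell f_j[x,y]|\le C_\ell\,2^{j(\ell-p)}\min\big(2^j,|x-y|^{-1}\big).
\]
Indeed, for $|x-y|\le2^{-j}$ write $f_j[x,y]=\int_0^1f_j'(y+\tau(x-y))\,d\tau$, and otherwise use the Leibniz rule. Moreover,
\[
\int\min\big(2^j,|x-y|^{-1}\big)|\omega(y)|\,dy=\int_{2^{-j}}^\infty\Big(\int_{x-r}^{x+r}|\omega|\Big)\frac{dr}{r^2}\le C2^{j/2}.
\]
Thus $P_j(x):=\int f_j[x,y]\,\omega(y)\,dy$ satisfies $\|P_j^{(\ell)}\|_\infty\le C_\ell2^{j(\ell-n-\beta)}$. So $P=\sum_jP_j$ converges in $C^n$, and
\[
|P^{(n)}(x)-P^{(n)}(x')|\le C\sum_{j\ge0}2^{-j\beta}\min\big(1,2^j|x-x'|\big)\le C|x-x'|^\beta.\qedhere
\]
\end{proof}

\end{document}
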